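\documentclass[a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}

\title[Gaussian tail spaces via the Schwarz lemma]{Sharp growth on Gaussian tail spaces\\ via the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $p\in(1,\infty)$ and let $L$ be the Ornstein--Uhlenbeck operator on the real line. A theorem of Eskenazis and Ivanisvili states that
$$
\|h'\|_{L^p(d\gamma_1)}\geq C_p\sqrt d\,\|h\|_{L^p(d\gamma_1)}
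\quad\text{and}\quad
\|Lh\|_{L^p(d\gamma_1)}\geq C_p\, d\,\|h\|_{L^p(d\gamma_1)}
$$
whenever the polynomial $h:\R\to\CC$ is orthogonal, for the Gaussian measure $\gamma_1$, to all polynomials of degree less than $d$. Their proof relies on Freud's weighted Jackson theorem and on Meyer's Riesz transform inequalities. We give a short proof which needs neither: we diagonalize a $2\times2$ matrix and apply H\"older's inequality and the Schwarz lemma. The same argument works on $\R^n$, with explicit constants depending on $n$ and $p$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tail spaces on the hypercube and in Gauss space}

A function on the hypercube $\{-1,1\}^n$ lies in the \emph{$d$-th tail space} if its Walsh expansion contains no character of degree less than $d$. The hypercube Laplacian $\Delta$ multiplies each character by its degree, so every such function satisfies $\|\Delta f\|_2\geq d\|f\|_2$. Mendel and Naor \cite[Remark~5.5]{MN14} asked whether this remains true in $L^p$ for $1<p<\infty$, up to a factor depending only on $p$. They also asked for the corresponding decay of the heat semigroup, now called the \emph{heat smoothing conjecture} (see \cite{HMO17}). The Gaussian form of their first question is the inequality
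\begin{equation}\label{question}
\|Lf\|_{L^p(d\gamma_n)}\geq C_p\, d\,\|f\|_{L^p(d\gamma_n)}
\end{equation}
for polynomials $f$ in the Gaussian $d$-th tail space; the notation is explained in Section~\ref{sec:results}.

With a constant independent of $n$, inequality \eqref{question} is known when $d$ is replaced by $d^{\beta_p}$, where $0<\beta_p<1$ for $p\neq2$ (see \cite{MN14,EI20,IN22}). Heilman and Ivanisvili \cite{HI26} recently showed that \eqref{question} cannot hold uniformly in $n$ when $1<p<2$. Their paper also surveys recent progress for $p>2$.

On the real line, \eqref{question} and its analogue for the derivative are the main result of Eskenazis and Ivanisvili \cite{EI23}. They start from Freud's Jackson-type theorem for the Gaussian weight \cite{Fre71} (see also \cite{Lub07}), which supplies the sharp dependence on $d$. They then dualize it by means of Meyer's two-sided inequalities for the Gaussian Riesz transform \cite{Mey84}. We know of no other proof in the literature. This note gives a direct one, which uses no approximation theory and no singular integrals.

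\subsection{Definitions and statement of the results}\label{sec:results}

We write $\gamma_n$ for the standard Gaussian measure on $\R^n$ and $\|\cdot\|_p$ for the norm of $L^p(d\gamma_n)$. Functions are complex-valued, and gradients are measured in the Euclidean norm of $\CC^n$. Throughout,
$$q\eqdef\frac{p}{p-1},\qquad\text{so that}\qquad p+q=pq .$$
Let $\cP^{\leq d}$ consist of the polynomials on $\R^n$ of degree at most $d$. The tail space $\cP^{\geq d}$ consists of the polynomials $f$ such that $\int f\varphi\,d\gamma_n=0$ for every $\varphi\in\cP^{\leq d-1}$; equivalently, it is the span of the Hermite polynomials of degree at least $d$. The Ornstein--Uhlenbeck operator is $L\eqdef x\cdot\nabla-\sum_j\partial_j^2$. Its semigroup $P_t=e^{-tL}$ is given by Mehler's formula
\begin{equation}\label{mehler}
P_tf(y)=\int_{\R^n}f(\rho y+\sigma w)\,d\gamma_n(w),
\qquad\text{where}\quad \rho\eqdef e^{-t},\quad \sigma\eqdef\sqrt{1-\rho^2}.
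\end{equation}
By Jensen's inequality, $P_t$ is a contraction of $L^p(d\gamma_n)$.

We first prove a heat smoothing estimate, with a prefactor that depends on the dimension.

\begin{theorem}\label{thm:heat}
Let $p\in(1,\infty)$ and $n,d\geq1$. Every $f\in\cP^{\geq d}$ satisfies
\begin{equation}\label{heat}
\|P_tf\|_p\leq 3^n\exp\Big(-\frac{td}{2pq}\Big)\|f\|_p\qquad\text{for all } t>0.
\end{equation}
\end{theorem}

Taking $t$ of order $1/d$ gives the desired inequalities.

\begin{corollary}\label{cor:main}
Let $p\in(1,\infty)$ and $n,d\geq1$. Every $f\in\cP^{\geq d}$ satisfies
\begin{equation}\label{main}
\sqrt d\,\|f\|_p\leq 6p\sqrt{nq}\,\|\nabla f\|_p
\qquad\text{and}\qquad
d\,\|f\|_p\leq 8npq\,\|Lf\|_p .
\end{equation}
\end{corollary}

The case $n=1$ is the theorem of Eskenazis and Ivanisvili \cite[Corollary~2]{EI23}, with explicit constants. For $p<2$, the counterexample of \cite{HI26} shows that the second constant in \eqref{main} has to depend on $n$. We do not claim that linear growth is optimal.

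The use of complex analysis here is not new. A spectral gap produces a zero of high order of a holomorphic function, and this was exploited in \cite[Section~5]{MN14}, in \cite{EI20} and, for analytic polynomials, in \cite[Section~2.3]{EI23}. In those works the complex variable is $e^{-t}$. For $p\neq2$, the set of values of $e^{-t}$ for which $P_t$ is bounded on $L^p(d\gamma_n)$ has a corner at $1$ (see \cite{Wei79,Epp89}), and the corner costs a power of $d$. Our new step is to place $P_t$ in a different holomorphic family of Gaussian kernels, which is adapted to $p$ and is bounded on a whole disk. Viewing $P_t$ as a Gaussian kernel on $L^p(dx)$ is classical \cite{Bec75,Wei79,Epp89}. The shape of our family is modeled on the heat kernel of the harmonic oscillator (see \cite{How88}), to which it reduces when $p=2$.

In \cite{EI23}, the one-dimensional theorem is derived from a dimension-free comparison of two constants. We do not need this comparison, but it too can be proved without Riesz transforms.

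\begin{definition*}
Following \cite{EI23}, denote by $F(n,p)$ and $J(n,p)$ the best constants in
$$
\sqrt{d}\,\|f\|_p\leq F(n,p)\|\nabla f\|_p
\qquad\text{and}\qquad
\sqrt d\inf_{\varphi\in\cP^{\leq d}}\|g-\varphi\|_p\leq J(n,p)\|\nabla g\|_p,
$$
where $d\geq1$, $f\in\cP^{\geq d}$ and the polynomial $g$ on $\R^n$ are arbitrary.
\end{definition*}

\begin{theorem}[{\cite[Theorem~1]{EI23}}]\label{thm:dual}
For each $p\in(1,\infty)$ there is $c_p>0$ such that
$$c_pF(n,q)\leq J(n,p)\leq 4p\,F(n,q)\qquad\text{for all } n\geq1.$$
\end{theorem}

Together with Corollary~\ref{cor:main}, this gives $J(n,p)\leq24pq\sqrt{np}$. Thus Freud's theorem for $1<p<\infty$ becomes a consequence of the argument, although with a worse dependence on $p$ than Freud obtained.

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:heat}}

Fix $t>0$, assume that $\|f\|_p=1$, and let $g\in L^q(d\gamma_n)$ have $\|g\|_q=1$. We have to estimate $\int g\,P_tf\,d\gamma_n$. Substituting $x=\rho y+\sigma w$ in \eqref{mehler}, we get
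$$
\int g\,P_tf\,d\gamma_n=\frac1{(2\pi\sigma)^n}\iint f(x)g(y)e^{-S(x,y)/2}\,dx\,dy,
$$
where
$$
S(x,y)=|x|^2+\frac{|y-\rho x|^2}{\sigma^2}=|y|^2+\frac{|x-\rho y|^2}{\sigma^2}.
$$
Average these two expressions for $S$ with weights $1/p$ and $1/q$. Setting
$$
u(x)\eqdef f(x)e^{-\frac{|x|^2}{2p}},\qquad
v(y)\eqdef g(y)e^{-\frac{|y|^2}{2q}},\qquad
Q(x,y)\eqdef\frac{|y-\rho x|^2}{p\sigma^2}+\frac{|x-\rho y|^2}{q\sigma^2},
$$
we obtain
\begin{equation}\label{pairing}
\int g\,P_tf\,d\gamma_n=\frac1{(2\pi\sigma)^n}\iint u(x)v(y)e^{-Q(x,y)/2}\,dx\,dy.
\end{equation}
If $Q$ were replaced by $|x|^2/q+|y|^2/p$, we would be integrating $f(x)g(y)$ against $\gamma_n\otimes\gamma_n$, where the orthogonality of $f$ can be used. The next lemma joins the two quadratic forms.

\begin{lemma}\label{lem:forms}
There are nonnegative quadratic forms $A,B$ on $\R^n\times\R^n$ and a number $\mu\in(0,1)$ such that
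\begin{equation}\label{forms}
A+B=Q,\qquad \mu A+\frac B\mu=\frac{|x|^2}{q}+\frac{|y|^2}{p},
\qquad 1-\mu\leq e^{-t/(pq)}.
\end{equation}
\end{lemma}

Granting the lemma for a moment, define on the disk $|z-1|<1$ the function
$$
\Phi(z)\eqdef\frac1{(2\pi\sigma)^n}\iint u(x)v(y)\,
e^{-(zA+B/z)/2}\,dx\,dy .
$$
Its value at the center $z=1$ is the integral \eqref{pairing}.

\smallskip
\noindent\emph{The size of $\Phi$.}
In the disk we have $\operatorname{Re}z>|z|^2/2$ and $|z|<2$. Hence both $\operatorname{Re}z$ and $\operatorname{Re}(1/z)$ exceed $\theta\eqdef|z|^2/9$, and so $|e^{-(zA+B/z)/2}|\leq e^{-\theta Q/2}$. H\"older's inequality gives
\begin{align*}
|\Phi(z)|&\leq\frac1{(2\pi\sigma)^n}
\Big(\iint|u(x)|^pe^{-\frac{\theta|y-\rho x|^2}{2\sigma^2}}dy\,dx\Big)^{\frac1p}
\Big(\iint|v(y)|^qe^{-\frac{\theta|x-\rho y|^2}{2\sigma^2}}dx\,dy\Big)^{\frac1q}.
\end{align*}
Each of the two double integrals equals $(2\pi\sigma^2/\theta)^{n/2}(2\pi)^{n/2}=(2\pi\sigma)^n\theta^{-n/2}$. Therefore
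\begin{equation}\label{size}
|z^n\Phi(z)|\leq3^n\qquad\text{for } |z-1|<1.
\end{equation}
The domination is locally uniform in $z$, so $\Phi$ is holomorphic and may be differentiated under the integral sign.

\smallskip
\noindent\emph{The zero of $\Phi$.}
The $k$-th derivative of $z\mapsto e^{-(zA+B/z)/2}$ at $z=\mu$ is $e^{-(\mu A+B/\mu)/2}$ times a polynomial $W_k(x,y)$ of degree at most $2k$. Consequently,
$$
\Phi^{(k)}(\mu)\stackrel{\eqref{forms}}{=}\frac1{\sigma^{n}}\iint f(x)g(y)W_k(x,y)\,d\gamma_n(x)\,d\gamma_n(y).
$$
Since $f\in\cP^{\geq d}$, the integral in $x$ vanishes when $2k<d$. Thus $\Phi$ has a zero of order at least $m\eqdef\lceil d/2\rceil$ at $\mu$.

\smallskip
We have shown that $\Psi(\zeta)\eqdef(1-\zeta)^n\Phi(1-\zeta)$ is bounded by $3^n$ in the unit disk and vanishes to order at least $m$ at $r\eqdef1-\mu$. By the Schwarz lemma, $|\Psi(\zeta)|\leq3^n\big|\frac{\zeta-r}{1-r\zeta}\big|^m$. At $\zeta=0$ this reads
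$$
\Big|\int g\,P_tf\,d\gamma_n\Big|\leq3^n(1-\mu)^m\stackrel{\eqref{forms}}{\leq}3^n\exp\Big(-\frac{td}{2pq}\Big),
$$
and \eqref{heat} follows on taking the supremum over $g$. \hfill$\Box$

\begin{proof}[Proof of Lemma~\ref{lem:forms}]
It suffices to treat $n=1$, since one can then sum over the pairs $(x_j,y_j)$. In the coordinates $(x/\sqrt q,\,y/\sqrt p)$, the form $x^2/q+y^2/p$ is the Euclidean one and $Q$ has matrix
$$
\frac1{\sigma^2}
\begin{pmatrix}1+\rho^2q/p&-\rho\sqrt{pq}\\[2pt]-\rho\sqrt{pq}&1+\rho^2p/q\end{pmatrix}.
$$
Because $p/q+q/p=pq-2$, the determinant is $1$ and the trace is $2+pq\rho^2/\sigma^2$. The eigenvalues are therefore $\mu$ and $1/\mu$, where $\mu\in(0,1)$ and
\begin{equation}\label{mu}
\frac{(1-\mu)^2}{\mu}=\frac{pq\rho^2}{\sigma^2}=\frac{pq}{e^{2t}-1}.
\end{equation}
A rotation gives coordinates $(\xi,\eta)$ in which $x^2/q+y^2/p=\xi^2+\eta^2$ and $Q=\xi^2/\mu+\mu\eta^2$. The two identities in \eqref{forms} then hold with $A=\xi^2/\mu$ and $B=\mu\eta^2$. Finally,
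$$
\frac1{(1-\mu)^2}\geq1+\frac{\mu}{(1-\mu)^2}\stackrel{\eqref{mu}}{=}1+\frac{e^{2t}-1}{pq}\geq e^{2t/(pq)},
$$
where the last step is the convexity of the exponential function.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:main}}

It remains to compare $f$ with $P_tf$. The following estimates are standard. The first comes from the rotation argument of Maurey and Pisier \cite{Pis86} (see also \cite{Led94}).

\begin{lemma}\label{lem:move}
For $p\in[1,\infty)$, $t>0$ and every polynomial $f$ on $\R^n$,
\begin{equation}\label{move}
\|f-P_tf\|_p\leq\sqrt{2pt}\,\|\nabla f\|_p
\qquad\text{and}\qquad
\|f-P_tf\|_p\leq t\,\|Lf\|_p .
\end{equation}
\end{lemma}

\begin{proof}
The second estimate follows from $f-P_tf=\int_0^tP_sLf\,ds$. For the first, let $X,Y$ be independent with law $\gamma_n$. The usual bound on Gaussian moments gives
\begin{equation}\label{moment}
(\E|a\cdot Y|^p)^{1/p}\leq\sqrt p\,|a|\qquad\text{for } a\in\CC^n.
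\end{equation}
(For $p\leq2$ compare with the second moment. For $p\geq2$ the triangle inequality in $L^{p/2}$ reduces the claim to real $a$.) Put $X_s=X\cos s+Y\sin s$ and $Y_s=-X\sin s+Y\cos s$, and choose $\alpha\in(0,\pi/2)$ with $\cos\alpha=e^{-t}$. By \eqref{mehler},
$$
P_tf(X)-f(X)=\E\big[f(X_\alpha)-f(X_0)\,\big|\,X\big]=\int_0^\alpha\E\big[\nabla f(X_s)\cdot Y_s\,\big|\,X\big]\,ds .
$$
As $(X_s,Y_s)$ has the same law as $(X,Y)$, Jensen's inequality and \eqref{moment} yield
\begin{equation}\label{angle}
\|f-P_tf\|_p\leq\alpha\sqrt p\,\|\nabla f\|_p .
\end{equation}
To conclude, note that $t=\int_0^\alpha\tan s\,ds\geq\alpha^2/2$.
\end{proof}

Now let $f\in\cP^{\geq d}$ and take $t=4npq/d$. Theorem~\ref{thm:heat} gives $\|P_tf\|_p\leq(3/e^2)^n\|f\|_p\leq\frac12\|f\|_p$. Hence
$$
\|f\|_p\leq2\|f-P_tf\|_p\stackrel{\eqref{move}}{\leq}
\min\Big\{\frac{4\sqrt2\,p\sqrt{nq}}{\sqrt d}\|\nabla f\|_p,\ \frac{8npq}{d}\|Lf\|_p\Big\},
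$$
which proves both inequalities in \eqref{main}. \hfill$\Box$

\begin{remark}
Lemma~\ref{lem:move} also removes Meyer's inequalities from the result on analytic polynomials \cite[Theorem~3]{EI23}. Let $p\in[1,\infty)$ and let $f\in\cP^{\geq d}$ be analytic on $\CC^n\cong\R^{2n}$, so that $P_tf(z)=f(e^{-t}z)$. The $L^p$-valued polynomial $\zeta\mapsto f(\zeta\,\cdot)$ is divisible by $\zeta^d$ and has norm $\|f\|_p$ on the unit circle. By the maximum principle, $\|P_tf\|_p\leq e^{-td}\|f\|_p$, as observed in \cite{EI23}. Thus $(1-e^{-td})\|f\|_p\leq\|f-P_tf\|_p$. Applying \eqref{move} with $t=1/d$ and with $t\to0$, we get $\sqrt d\|f\|_p\leq3\sqrt p\|\nabla f\|_p$ and $d\|f\|_p\leq\|Lf\|_p$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:dual}}

We use one more standard consequence of Mehler's formula. Integration by parts in \eqref{mehler} gives
$$\nabla P_tf(y)=\frac\rho\sigma\int_{\R^n} w\,f(\rho y+\sigma w)\,d\gamma_n(w).$$
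Pairing with a unit vector and using H\"older's inequality and \eqref{moment}, we find that $|\nabla P_tf|\leq\frac\rho\sigma\sqrt q\,(P_t|f|^p)^{1/p}$ pointwise. Since $\sigma^2/\rho^2=e^{2t}-1\geq2t$, it follows that
\begin{equation}\label{smooth}
\|\nabla P_tf\|_p\leq\sqrt{\frac q{2t}}\,\|f\|_p,
\end{equation}
and the same holds with $p$ and $q$ exchanged.

Fix $d\geq1$ and write $\mathcal E(g)\eqdef\inf_{\varphi\in\cP^{\leq d}}\|g-\varphi\|_p$ for the norm of $L^p(d\gamma_n)/\cP^{\leq d}$. The dual of this quotient is the annihilator of $\cP^{\leq d}$ in $L^q(d\gamma_n)$. The space $\cP^{\geq d+1}$ is dense in the annihilator, because polynomials are dense in $L^q(d\gamma_n)$ and the finite-rank orthogonal projection onto $\cP^{\leq d}$ is bounded there. Since $P_t$ is symmetric and preserves $\cP^{\leq d}$, the following statements are equivalent for each $t>0$:
\begin{enumerate}
\item[(i)] $\|P_tf\|_q\leq\frac12\|f\|_q$ for every $f\in\cP^{\geq d+1}$;
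\item[(ii)] $\mathcal E(P_tg)\leq\frac12\mathcal E(g)$ for every polynomial $g$.
\end{enumerate}
Abbreviate $F=F(n,q)$ and $J=J(n,p)$.

If $f\in\cP^{\geq d+1}$, then $P_tf\in\cP^{\geq d+1}$, so \eqref{smooth} gives $\|P_tf\|_q\leq F\sqrt{p/(2td)}\,\|f\|_q$. Thus (i) holds for $t=2pF^2/d$. By (ii) and the triangle inequality,
$$
\mathcal E(g)\leq2\|g-P_tg\|_p\stackrel{\eqref{move}}{\leq}\frac{4pF}{\sqrt d}\|\nabla g\|_p .
$$
This proves that $J\leq4pF$.

In the other direction, for every $\varphi\in\cP^{\leq d}$ we have
$$
\mathcal E(P_tg)=\mathcal E\big(P_t(g-\varphi)\big)\stackrel{\eqref{smooth}}{\leq}J\sqrt{\frac q{2td}}\,\|g-\varphi\|_p .
$$
Thus (ii) holds for $t=2qJ^2/d$. By (i), every $f\in\cP^{\geq d+1}$ satisfies
$$
\|f\|_q\leq2\|f-P_tf\|_q\stackrel{\eqref{move}}{\leq}\frac{4qJ}{\sqrt d}\|\nabla f\|_q\leq\frac{6qJ}{\sqrt{d+1}}\|\nabla f\|_q .
$$
The remaining tail space is $\cP^{\geq1}$, on which $\|f\|_q\leq2\sqrt q\,\|\nabla f\|_q$ by letting $t\to\infty$ in \eqref{angle}. Hence $F\leq\max\{6qJ,2\sqrt q\}$, and it is enough to bound $J$ from below independently of $n$. Take $g(x)=x_1^2-1$. For $\varphi\in\cP^{\leq1}$ we have $2=\int(g-\varphi)g\,d\gamma_n\leq\|g-\varphi\|_p\|g\|_q$. Therefore $J\geq2/(\|g\|_q\|\nabla g\|_p)$, a positive number depending only on $p$. \hfill$\Box$

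\end{document}
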